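\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\fin}{\hfill$\square$\bigskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Multiplicity and \L ojasiewicz exponent of hyperplane sections in $\mu$-constant families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Teissier conjectured that the Milnor number $\mu^{(n-1)}$ of the generic hyperplane section is constant in a $\mu$-constant family of isolated singularities in $n$ variables. Brian\c con and Speder showed that it can jump. We prove that the conjecture holds up to a polynomial: for two singularities with the same spectrum, the numbers $\mu^{(n-1)}$ are polynomially bounded in terms of each other, independently of $\mu$. The same is true of the \L ojasiewicz exponents of their generic hyperplane sections. No linear bound holds in any dimension $n\geq3$. For $\mu$-constant families of surfaces the optimal exponent for $\mu^{(2)}$ is $3/2$.\footnote{\textit{2020 Mathematics Subject Classification:} Primary 32S15; Secondary 13B22, 13H15, 32S35. \textit{Key words:} hyperplane sections, mixed multiplicities, \L ojasiewicz exponent, equisingularity, spectrum.}
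\end{abstract}

\section{Introduction}

Let $(\OO,\m)$ be the ring of convergent complex power series in $n$ variables. By a \textit{singularity} we mean an element $f\in\m^2$ whose Jacobian ideal $J(f)$ is $\m$-primary. For a generic $i$-plane $H$, consider the multiplicity and the \L ojasiewicz exponent
$$\mu^{(i)}(f)=e(J(f)\OO_H),\qquad \nu^{(i)}(f)=\overline{v}_{J(f)\OO_H}(\m_H)^{-1},$$
where $\overline v$ is the asymptotic Samuel function. The first numbers were introduced by Teissier [T1]. They run from $\mu^{(1)}=m-1$, where $m=m(f)$ is the order of $f$, to the Milnor number $\mu^{(n)}=\mu$. The second were studied by Hickel [H], who proved the middle inequality in
\begin{equation}\label{hickel}
\nu^{(i)}\leq\mu^{(i)}\leq\nu^{(1)}\cdots\nu^{(i)}\leq(\nu^{(i)})^i .
\end{equation}

Much of the interest of these numbers comes from their relation to topology. Teissier conjectured in [T1] that the $\mu^{(i)}$ depend only on the topological type, and that they are constant in every family along which $\mu$ is constant. Brian\c con and Speder [B-S] disproved this with a $\mu$-constant family of surfaces in which $\mu^{(2)}$ takes the values $26$ and $28$. For $i=1$ the statement about families is a theorem of Fern\'andez de Bobadilla and Pe\l ka [F-P], although the order is not a topological invariant [O1].

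We ask how far the conjecture is from the truth for hyperplane sections. If the general member of a $\mu$-constant family has a mildly singular generic hyperplane section, can the section of the special member be arbitrarily singular? Teissier's inequality $\mu^{(n-1)}\leq\mu^{1-1/n}$ does not exclude this, since $\mu$ may be huge. Our answer uses the spectrum, which is constant in $\mu$-constant families by Varchenko's theorem [V].

\begin{theo}\label{main}
Let $n\geq 3$.
\begin{itemize}
\item[1)] There is an absolute constant $C$ with the following property. If two singularities $f,g$ in $n$ variables have the same spectrum, in particular if they belong to one $\mu$-constant family, then
$$\mu^{(n-1)}(g)\leq C\,n^4\,\mu^{(n-1)}(f)^5\,\mu^{(n-2)}(g).$$
Consequently $\nu^{(i)}(g)\leq\mu^{(i)}(g)\leq\big(C\,n^4\,\mu^{(n-1)}(f)^5\big)^i$ for $1\leq i\leq n-1$.
\item[2)] If $n=3$ and the links of $\{f=0\}$ and $\{g=0\}$ are homeomorphic as oriented manifolds, then
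$$\mu^{(2)}(g)\leq m(g)\big(\mu^{(2)}(f)+m(f)\big).$$
\item[3)] For all $k\geq2$ and $b\geq1$ there is a $\mu$-constant family $F_t$ of singularities of order $2k$ in three variables with
$$\mu^{(2)}(F_0)=4k^2+kb,\qquad \mu^{(2)}(F_t)=4k^2+b\quad(t\neq0).$$
After adding squares of new variables, the same values are taken by $\mu^{(n-1)}$ in a $\mu$-constant family in $n$ variables.
\end{itemize}
\end{theo}

By 1) and (\ref{hickel}), the exponents $\nu^{(n-1)}(f)$ and $\nu^{(n-1)}(g)$ are also polynomially bounded in terms of each other. By 3), the polynomial bound for $\mu^{(n-1)}$ cannot be replaced by a linear one, and section 5 shows the same for $\nu^{(n-1)}$.

For surfaces the order of magnitude is determined. A $\mu$-constant family $f_t$ in three variables is topologically trivial, by the recent preprint [O2], and has constant order $m$, by [F-P]. Since $(m-1)^2\leq\mu^{(2)}$, assertion 2) gives
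$$\mu^{(2)}(f_0)\leq 6\,\mu^{(2)}(f_t)^{3/2}.$$
Taking $b=k^2$ in 3) shows that the exponent $3/2$ is optimal. Letting $b\to\infty$ shows that the factor $m$ in 2) cannot be lowered below $m/2$. The proof of \ref{main} itself uses neither [O2] nor [F-P].

The proof of 1) rests on a trace formula (Theorem \ref{trace}). The slice $\{x=s\}$ of a singularity $f(x,y)$ has a monodromy $T_q$ along the circle $|f|=|s|^q$. We show that the spectrum determines the integral over $q$ of the eigenvalue distribution of $T_q$, with an error of size $\mu^{(n-1)}$. Now $T_q$ is an integral matrix of size $\mu^{(n-1)}$. If this number is small, its eigenvalues are roots of unity of small order, and they avoid an arc of the circle. If instead $\mu^{(n-1)}/\mu^{(n-2)}$ is large, that arc carries more mass than the error can account for.

The trace formula is an approximate analogue, valid for every isolated singularity, of the formula of Steenbrink and M.~Saito for Yomdin series [Sa]. Its geometric setting is L\^e's carousel [L]. The ramified covers and the deformation to $f(0,y)+x^k$ that we use appear in the work of Loeser and of Dirks and Musta\c t\u a on the minimal exponent [Loe], [D-M]. Section 2 collects the known results we need, and section 3 proves the trace formula. Assertions 1) and 2) are proved in section 4, and 3) in section 5.

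\section{Background and notation}

\subsection{Sections and $\mu$-constant families}

For generic $H$, the ideals $J(f)\OO_H$ and $J(f|_H)$ have the same integral closure. Thus $\mu^{(i)}(f)=\mu(f|_H)$, and this is also the mixed multiplicity $e(J(f)^{[i]},\m^{[n-i]})$; see [T1]. With $\mu^{(0)}=1$, the quotients $\mu^{(i)}/\mu^{(i-1)}$ are at least $1$ and nondecreasing in $i$ [T2]. If $I_1,\dots,I_n$ are $\m$-primary and $a_j\in I_j$, then
\begin{equation}\label{mixed}
\dim\OO/(a_1,\dots,a_n)\geq e(I_1,\dots,I_n),
\end{equation}
with equality for generic $a_j$ ([H-S], chapter 17). For a reduced plane curve $h(x,y)$ of order $m$, transversal to $x=0$, Teissier's lemma reads
\begin{equation}\label{teislemma}
\dim\C\{x,y\}/(h,h_y)=\mu(h)+m-1 .
\end{equation}
We also use the criterion of L\^e, K.~Saito and Teissier, in the form given in [G], Theorem 1.1.

\begin{theo}\label{criterion}
Let $F(x,t)$ be a holomorphic family of singularities. Suppose that on every arc through the origin of $\C^n\times\C$, not contained in the $t$-axis, the order of $\partial F/\partial t$ exceeds the least order of the $\partial F/\partial x_j$. Then $\mu$ is constant for small $t$.
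\end{theo}

\subsection{The spectrum}

The spectrum $\Sp(f)$ is a multiset of $\mu$ rational numbers $\alpha\in(0,n)$, and the $e^{2\pi i\alpha}$ are the eigenvalues of the monodromy.

\begin{theo}[{[St2]}]
Suppose that $f$ deforms to a function having singularities $f_1,\dots,f_r$ on one level set. Then every interval $(\beta,\beta+1]$ contains at least as many elements of $\Sp(f)$ as of the $\Sp(f_j)$ taken together.
\end{theo}

Apply this to the unit intervals on either side of $\beta$. The difference between the numbers of spectral values $\leq\beta$ then lies between $0$ and $\mu(f)-\sum\mu(f_j)$. So for every $C^1$ function $G$ with $G(n)=0$, integration by parts gives
\begin{equation}\label{semi}
\Big|\sum_{\alpha\in\Sp(f)}G(\alpha)-\sum_j\sum_{\alpha\in\Sp(f_j)}G(\alpha)\Big|\leq\Big(\mu(f)-\sum_j\mu(f_j)\Big)\int_0^n|G'| .
\end{equation}

By a \textit{resolution} we mean a projective embedded resolution $\pi:Y\to(\C^n,0)$ which is an isomorphism outside the origin. For a resolution of $f$, write $\operatorname{div}(f\circ\pi)=\sum N_iE_i$ and $D=\sum E_i$. Let $E_I^\circ$ be the set of points lying on exactly those $E_i$ with $i\in I$. Near $D$, the sheaf $\mathcal E=\Omega^1_Y(\log D)/\OO_Y\,df/f$ is locally free of rank $n-1$. For $\lambda\in(0,1)$, let $D_\lambda$ be the sum of the $E_i$ with $\lambda N_i\in\Z$. It is compact.

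Steenbrink computes the Hodge filtration of the Milnor fibre by relative logarithmic forms on a normalized cyclic base change. Its decomposition into eigenspaces gives the following formula ([St1]; see also [Bu]).

\begin{theo}\label{steen}
For $\lambda\in(0,1)$ and $0\leq p\leq n-1$, the multiplicity of $\lambda+p$ in $\Sp(f)$ is
$$n_{\lambda+p}=(-1)^{n-1-p}\,\chi\Big(D_\lambda,\ \Lambda^p\mathcal E\otimes\OO_Y\big(\textstyle\sum\lfloor\lambda N_j\rfloor E_j\big)\Big).$$
\end{theo}

We put $\saw\lambda=\lambda-\lfloor\lambda\rfloor-\frac12$ for $\lambda\notin\Z$, and $\saw\lambda=0$ for $\lambda\in\Z$. This function is odd and has period $1$.

\section{Monodromy of the slices and a trace formula for the spectrum}

Let $n\geq2$, and use coordinates $(x,y)$ with $y=(y_1,\dots,y_{n-1})$. Suppose that both $f$ and $f(0,y)$ are singularities, with Milnor numbers $\mu$ and $\mu'$. The critical locus of $\Phi=(x,f)$ is the polar curve $\Gamma=\{\partial f/\partial y=0\}$. Neither $x$ nor $f$ vanishes identically on a branch $\gamma$ of $\Gamma$. The numbers $\operatorname{ord}_\gamma f/\operatorname{ord}_\gamma x$ are called the \textit{polar quotients}.

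A good representative of $\Phi$ is a fibration outside $\Phi(\Gamma)$, and its fibre has the homotopy type of a bouquet of $\mu'$ spheres of dimension $n-2$ [Loo]. Let $(x,w)$ be the coordinates of the target. If $q>0$ is not a polar quotient, the circle $\{x=s,\ |w|=s^q\}$ avoids $\Phi(\Gamma)$ for small $s>0$. Let
$$T_q=T_q(f)\in GL_{\mu'}(\Z)$$
be the monodromy along this circle, acting on reduced homology. It is the identity when $q$ exceeds all polar quotients.

A \textit{test function} is a smooth real function $\psi$ of period $1$ that vanishes near $0$. If a matrix $T$ has eigenvalues $e^{2\pi i\lambda_j}$ with $\lambda_j$ real, we write $\Tr\psi(T)=\sum\psi(\lambda_j)$. Lemma \ref{acampo} below shows that this applies to $T_q$. Set
$$\Theta_f(\psi)=\sum_{\alpha\in\Sp(f)}\Big(\psi(\alpha)+\big(\alpha-\tfrac n2\big)\psi'(\alpha)\Big),\qquad I_f(\psi)=\int_0^\infty\Tr\psi(T_q)\,dq,$$
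and $\|\psi\|=n\int_0^1(2|\psi'|+\frac n2|\psi''|)$. The function $G(\alpha)=\psi(\alpha)+(\alpha-\frac n2)\psi'(\alpha)$ satisfies $G(n)=0$ and $\int_0^n|G'|\leq\|\psi\|$.

\begin{theo}\label{trace}
For every test function $\psi$,
\begin{itemize}
\item[1)] $\big|\Theta_f(\psi)-I_f(\psi)\big|\leq\mu'\,\|\psi\|$;
\item[2)] $\Big|\sum_{\alpha\in\Sp(f)}\psi(\alpha)-(\mu+\mu')\int_0^1\psi\Big|\leq n\mu'\int_0^1|\psi'|$.
\end{itemize}
\end{theo}

We first compute $\Theta$ and $\Tr\psi(T_q)$ on a resolution. The first computation is of the kind made in [L-W].

\begin{lem}\label{moment}
For a singularity $f$ in $n\geq1$ variables and a resolution of $f$,
$$(-1)^{n-1}\Theta_f(\psi)=\sum_i\sum_{\substack{0<\lambda<1\\ \lambda N_i\in\Z}}\Big[\chi(E_i^\circ)\big(\psi(\lambda)+\saw\lambda\psi'(\lambda)\big)+\sum_{j\neq i}\chi(E_{ij}^\circ)\saw{\lambda N_j}\psi'(\lambda)\Big].$$
The formula remains true if the terms containing $\psi'$ are deleted on both sides.
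\end{lem}

\pf Put $d=n-1$. Let $a_1,\dots,a_d$ be the Chern roots of $\mathcal E$ and $c_l$ its Chern classes. Then $c_1=K_Y+D$. For compact $E_i$ and $j\neq i$, the logarithmic Gauss--Bonnet formula gives
\begin{equation}\label{GB}
E_i\cdot c_d=(-1)^d\chi(E_i^\circ),\qquad E_i\cdot E_j\cdot c_{d-1}=(-1)^{d-1}\chi(E_{ij}^\circ).
\end{equation}
We have
$$\sum_p(-1)^{d-p}e^{(p-d/2)z}\operatorname{ch}(\Lambda^p\mathcal E)=e^{c_1/2}\prod_{l=1}^d2\sinh\frac{z+a_l}2 .$$
In degrees at most $d$, the value of this expression at $z=0$ is $c_d$, and its derivative there is $c_{d-1}(1+c_1/2)$. The Todd class of $D_\lambda$ begins with $1-(K_Y+D_\lambda)/2$. Since $\sum N_jE_j$ is principal,
$$\sum\lfloor\lambda N_j\rfloor E_j+\tfrac12(D-D_\lambda)\equiv-\sum\saw{\lambda N_j}E_j .$$
Theorem \ref{steen} and Riemann--Roch therefore give
$$\sum_pn_{\lambda+p}=D_\lambda\cdot c_d,\qquad \sum_p\big(p-\tfrac d2\big)n_{\lambda+p}=-\sum_j\saw{\lambda N_j}\,D_\lambda\cdot E_j\cdot c_{d-1}.$$
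Now use (\ref{GB}) and $\lambda+p-\frac n2=\saw\lambda+p-\frac d2$. Integral spectral values do not contribute.\fin

For the rest of this section, $\pi:Y\to(\C^n,0)$ is a resolution of $xf$ for which $\pi^{-1}(0)$ is a divisor, and the $E_i$ and $E_I^\circ$ refer to the divisor of $xf$. Let $m_i$ and $N_i$ be the orders of $x$ and $f$ along $E_i$, and put $q_i=N_i/m_i\in[0,\infty]$. The strict transform of $x=0$ has $(m_i,N_i)=(1,0)$, and that of $f=0$ has $(0,1)$. For two components that meet, at least one of them exceptional, put
$$\chi_{ij}=\chi(E_{ij}^\circ),\qquad d_{ij}=\gcd(m_i,m_j),\qquad n_{ij}=(m_iN_j-m_jN_i)/d_{ij}.$$
Sums over pairs are restricted to such pairs. For a nonzero integer $a$, write $\psi[a]=\sum_{l=1}^{|a|}\psi(l/|a|)$.

The next lemma is a two-variable form of A'Campo's formula [A]; compare [Sab].

\begin{lem}\label{acampo}
Suppose that $q>0$ is neither a polar quotient nor one of the $q_i$. Then the eigenvalues of $T_q$ are roots of unity, and
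$$\Tr\psi(T_q)=(-1)^n\sum_{q_i<q<q_j}\chi_{ij}\,d_{ij}\,\psi[n_{ij}].$$
\end{lem}

\pf Let $U$ be a small open interval around $q$. For small $\eta$, the region $\{0<|x|<\eta,\ \log|w|/\log|x|\in U\}$ avoids $\Phi(\Gamma)$. Its fundamental group $\Z^2$ acts on the homology of the fibre, and $(0,1)$ acts as $T_q$.

Let $a,b$ be positive integers with $a/b\in U$. The element $(b,a)$ acts as the Milnor monodromy of the function $s$ on the germ $\{x=s^b,\ f=s^a\}$. Nearby cycles commute with proper direct images. So the Lefschetz number of $(b,a)$ is the integral over $\pi^{-1}(0)$, with respect to the Euler characteristic, of the local Lefschetz numbers on $Y$.

Consider a point of $E_I^\circ$. If all the $q_i$, $i\in I$, lie on one side of $a/b$, then $|f|^b/|x|^a$ tends to $0$ or to $\infty$ at that point, and the local fibre is empty. Otherwise the vectors $(m_i,N_i)$, $i\in I$, span a plane, and there are local coordinates in which $x=\prod z_i^{m_i}$ and $f=\prod z_i^{N_i}$. The local fibre then retracts onto a fibre of the corresponding homomorphism $(S^1)^I\to(S^1)^2$, and the monodromy is a translation. If $|I|>2$, its Lefschetz number is zero. If $I=\{i,j\}$, the fibre is the finite set $\Z^2/\Lambda_{ij}$, where $\Lambda_{ij}$ is generated by $(m_i,N_i)$ and $(m_j,N_j)$, and the monodromy is translation by $(b,a)$.

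Hence the virtual character of $\Z^2$ on the homology agrees with that of
$$\sum_{q_i<q<q_j}\chi_{ij}\,\C[\Z^2/\Lambda_{ij}]$$
on a semigroup that generates $\Z^2$. By linear independence of characters, they agree everywhere. Finally $(0,1)$ has $d_{ij}$ orbits on $\Z^2/\Lambda_{ij}$, each of length $|n_{ij}|$, and the eigenvalue $1$ contributes nothing because $\psi(0)=0$.\fin

\noindent\textit{Proof of \ref{trace}.} Let $M$ be a common multiple of the nonzero $m_i$, and put $f_M(u,y)=f(u^M,y)$. Its Jacobian ideal is generated by $u^{M-1}f_x$ and the $f_{y_j}$, so $\mu(f_M)=M\mu+(M-1)\mu'$. The deformation $f(u^M+\varepsilon,y)$ has $M$ singularities isomorphic to $f$ on its zero level. By (\ref{semi}),
\begin{equation}\label{cover}
|\Theta_{f_M}(\psi)-M\Theta_f(\psi)|\leq M\mu'\|\psi\| .
\end{equation}
For 1) it remains to show that $\Theta_{f_M}(\psi)/M\to I_f(\psi)$ as $M\to\infty$.

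\smallskip
\textit{A resolution of $f_M$.} The normalization of $\{u^M=x\circ\pi\}\subset Y\times\C$ is toroidal. Over a stratum $E_I^\circ\subset\pi^{-1}(0)$ it induces an unramified cover of degree $\gcd_{i\in I}m_i$. Its local model there is the cone $\mathbb R_{\geq0}^I$ with the lattice $\{a\in\Z^I: M\mid\sum a_im_i\}$. A projective regular subdivision that keeps the regular cones gives a resolution $Y'$ of $uf_M$ [KKMS]. We apply Lemma \ref{moment} to $f_M$ on $Y'$.

The strict transform of $u=0$ is a resolution of $f(0,y)$, with the same multiplicities. By Lemma \ref{moment} in $n-1$ variables, the parts of the strata lying on it make a total contribution that is independent of $M$. Every other stratum corresponds to a cone $\tau$ of the subdivision. It is a $(\C^*)^{|I|-\dim\tau}$-bundle over the cover of some $E_I^\circ$, so its Euler characteristic vanishes unless $\dim\tau=|I|$. Only the original rays and the subdivisions of the original two-dimensional cones therefore contribute.

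For exceptional $E_i$, the corresponding ray has primitive vector $v_i$, equal to $M/m_i$ times the basis vector. The order of $f_M$ there is $Mq_i$, and the stratum has Euler characteristic $m_i\chi(E_i^\circ)$.

Let $v_i=w_0,w_1,\dots,w_r=v_j$ be the primitive vectors subdividing the cone $\{i,j\}$, and let $N(w)$ be the linear form giving the order of $f_M$. Each of the $r$ small cones gives a stratum of Euler characteristic $d_{ij}\chi_{ij}$. For $0<l<r$ we have $w_{l-1}+w_{l+1}\in\Z w_l$. Thus $\lambda N(w_l)\in\Z$ implies
$$\saw{\lambda N(w_{l-1})}+\saw{\lambda N(w_{l+1})}=0,$$
and the inner rays contribute nothing. The lattice of this cone has the basis $v_i$, $(-m_j,m_i)/d_{ij}$. So $w_1$ is congruent to the second vector modulo $v_i$, and $N(w_1)\equiv n_{ij}$ modulo $Mq_i$. We obtain, up to a term independent of $M$,
\begin{multline*}
(-1)^{n-1}\Theta_{f_M}(\psi)=\sum_{E_i\ \mathrm{exc.}}\ \sum_{\substack{0<\lambda<1\\ \lambda Mq_i\in\Z}}\Big[m_i\chi(E_i^\circ)\big(\psi(\lambda)+\saw\lambda\psi'(\lambda)\big)\\
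+\sum_{j\neq i}d_{ij}\chi_{ij}\saw{n_{ij}\lambda}\psi'(\lambda)\Big].
\end{multline*}

\smallskip
\textit{The limit.} After division by $M$, the sum over $\lambda$ tends to $q_i$ times the integral over $[0,1]$. For a nonzero integer $a$, integration by parts gives
$$\int_0^1\saw{a\lambda}\psi'(\lambda)\,d\lambda=\operatorname{sgn}(a)\,\psi[a]-a\int_0^1\psi .$$
Since $\psi[1]=0$, the terms containing $\chi(E_i^\circ)$ disappear. The remaining terms in $\int\psi$ also disappear, because for each exceptional $E_i$
$$\sum_jd_{ij}n_{ij}\chi_{ij}=\sum_j(m_iN_j-m_jN_i)\chi_{ij}=0.$$
To see this, intersect the principal divisor of $f^{m_i}/x^{N_i}$ with $E_i\cdot c_{n-2}(\Omega^1_Y(\log\sum E_j))$ and use (\ref{GB}). The sign of $n_{ij}$ is that of $q_j-q_i$, and $n_{ij}=1$ when $q_j=\infty$. Hence
$$\lim_{M\to\infty}\frac{\Theta_{f_M}(\psi)}M=(-1)^n\sum_{q_i<q_j<\infty}(q_j-q_i)\,\chi_{ij}\,d_{ij}\,\psi[n_{ij}].$$
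By Lemma \ref{acampo} this equals $I_f(\psi)$. Together with (\ref{cover}), this proves 1).

For 2), repeat the argument without the terms in $\psi'$, using (\ref{semi}) with $G=\psi$. The limit is now $(-1)^{n-1}\sum_{E_i\ \mathrm{exc.}}N_i\chi(E_i^\circ)\int_0^1\psi$. By [A], the sum $\sum N_i\chi(E_i^\circ)$ is the difference between the Euler characteristics of the Milnor fibres of $f$ and $f(0,y)$, which is $(-1)^{n-1}(\mu+\mu')$.\fin

\section{Proof of assertions 1) and 2) of \ref{main}}

\subsection{The polynomial bound}

We need an estimate for the Milnor number after a truncation. The orthogonality used in its proof also occurs, for Monge--Amp\`ere masses, in [P], Lemma 2.5.

\begin{lem}\label{trunc}
Let $g(x,y)$ be a singularity, $\kappa\geq1$ an integer and $c\in\C$. Then
$$\mu(g+cx^{\kappa+1})\geq\kappa\,\mu^{(n-1)}(g)-\kappa^2\mu^{(n-2)}(g).$$
\end{lem}

\pf Put $J=J(g)$ and $K=J+\m^\kappa$. Write $\langle I,I'\rangle=e(J^{[n-2]},I,I')$. The derivatives of $g+cx^{\kappa+1}$ with respect to $y$ lie in $J$, and its derivative with respect to $x$ lies in $K$. By (\ref{mixed}), its Milnor number is at least $\langle J,K\rangle$.

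On a common resolution, let $D_J,D_\m,D_K$ be the divisors of $J,\m,K$. The effective divisors $D_J-D_K$ and $\kappa D_\m-D_K$ are disjoint, since their ideals generate the unit ideal. Mixed multiplicities are intersection numbers of these divisors, so
$$\langle J,\m^\kappa\rangle-\langle J,K\rangle=\langle K,\m^\kappa\rangle-\langle K,K\rangle\leq\langle\m^\kappa,\m^\kappa\rangle .$$
The first term equals $\kappa\mu^{(n-1)}(g)$ and the last equals $\kappa^2\mu^{(n-2)}(g)$.\fin

Now suppose that $\Sp(f)=\Sp(g)$, and choose generic linear coordinates for each germ. Put
$$B=\mu^{(n-1)}(f),\qquad A=\mu^{(n-1)}(g),\qquad r=A/\mu^{(n-2)}(g)\geq1.$$
We must bound $r$. We may assume $B\leq A$, since otherwise $r\leq B$.

\smallskip
\textit{The test function.} Let $R$ be the largest integer with $\varphi(R)\leq B$, where $\varphi$ is Euler's function. Fix once and for all a smooth function $\psi_0\geq0$ with compact support in $(0,1)$ and integral $1$. Let $\psi$ be the test function equal to $\psi_0(R\lambda)$ on $[0,1]$. For absolute constants $C_1,C_2$,
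$$\int_0^1\psi=\frac1R,\qquad\int_0^1|\psi'|=C_1,\qquad\|\psi\|\leq C_2n^2R .$$
The eigenvalues of $T_q(f)\in GL_B(\Z)$ are roots of unity of order at most $R$. None of them has the form $e^{2\pi i\lambda}$ with $0<\lambda<1/R$. So $I_f(\psi)=0$. Since $\Theta_f=\Theta_g$, two applications of Theorem \ref{trace} give
\begin{equation}\label{up}
I_g(\psi)\leq(A+B)\|\psi\|\leq2A\|\psi\| .
\end{equation}

\smallskip
\textit{Two auxiliary singularities.} Let $\kappa=\lfloor\sqrt r\rfloor$, $k=\kappa+1$ and $h(y)=g(0,y)$. Set
$$g_0=h(y)+x^k,\qquad g_1=g+cx^k,$$
with $c>0$ large. Both restrict to $h$ on $x=0$. A rescaling of $x$ turns $g_1$ into $g(c^{-1/k}x,y)+x^k$, which is a small deformation of $g_0$. We have $\mu(g_0)=\kappa A$, so Lemma \ref{trunc} gives $\mu(g_0)-\mu(g_1)\leq\kappa^2A/r\leq A$. By (\ref{semi}), and by Theorem \ref{trace} applied to $g_0$ and $g_1$,
\begin{equation}\label{mid}
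I_{g_0}(\psi)\leq I_{g_1}(\psi)+3A\|\psi\| .
\end{equation}

The map $(x,g_1)$ is the composite of $(x,g)$ with the automorphism $(x,w)\mapsto(x,w+cx^k)$. For $q<k$, this automorphism moves the circle $\{x=s,|w|=s^q\}$ by a negligible fraction of its radius. Hence $T_q(g_1)=T_q(g)$ for almost all $q<k$. For large $c$, the leading terms of $g$ and $cx^k$ do not cancel on any branch of the polar curve. So the polar quotients of $g_1$ are at most $k$, and $T_q(g_1)$ is the identity for $q>k$. Since $\psi\geq0$,
\begin{equation}\label{pos}
I_{g_1}(\psi)\leq I_g(\psi).
\end{equation}
In the same way, comparison with the map $(x,h(y))$ shows that $T_q(g_0)$ is the monodromy of $h$ for $q<k$, and the identity for $q>k$. The singularity $h$ has $n-1\geq2$ variables and Milnor number $A$, and its generic hyperplane section has Milnor number $A/r$. Part 2) of Theorem \ref{trace} gives
\begin{equation}\label{low}
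I_{g_0}(\psi)=k\sum_{\alpha\in\Sp(h)}\psi(\alpha)\geq kA\Big(\frac1R-\frac{C_1n}r\Big).
\end{equation}

\smallskip
\textit{Conclusion.} Combining (\ref{up})--(\ref{low}) and dividing by $A$, we find
$$k\Big(\frac1R-\frac{C_1n}r\Big)\leq5C_2n^2R .$$
Either $r\leq2C_1nR$, or $\sqrt r<k\leq10C_2n^2R^2$. In both cases $r$ is at most an absolute constant times $n^4R^4$. The quotient $R^{4/5}/\varphi(R)$ is bounded, so $r\leq Cn^4B^5$. This is the first inequality of 1).

For $i\leq n-1$, each quotient $\mu^{(i)}(g)/\mu^{(i-1)}(g)$ is at most $r$. So $\mu^{(i)}(g)\leq r^i$, and (\ref{hickel}) completes the proof.\fin

\subsection{The bound for surfaces}

For exceptional cycles on a resolution of a normal surface germ, write $\langle Z,W\rangle=-Z\cdot W$. This form is positive definite. A cycle $Z$ is \textit{antinef} if $\langle Z,E\rangle\geq0$ for every exceptional curve $E$. Pull-backs of antinef cycles are antinef.

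Take generic coordinates $(x,y,z)$. On the minimal good resolution of $\{f=0\}$, let $Z'$ and $W$ be the exceptional parts of the divisors of $z$ and $f_y$. They are antinef and have positive integer coefficients. The strict transforms contribute nonnegatively to the intersection number, so (\ref{teislemma}) gives
\begin{equation}\label{surf}
\langle Z',W\rangle\leq\dim\OO/(f,z,f_y)=\mu^{(2)}(f)+m(f)-1 .
\end{equation}
The canonical cycle $K$ is the divisor of $dx\wedge dz/f_y$. Since $dx\wedge dz$ is holomorphic, $-K\leq W$.

By Neumann's theorem [N], the minimal good resolutions of $\{f=0\}$ and $\{g=0\}$ have the same weighted graph. The adjunction formula determines $K$ from this graph. We may therefore regard $Z',W,K$ as cycles on the resolution of $\{g=0\}$. Blow up points of this resolution until $\m$ becomes invertible, equal to $\OO(-Z)$, and keep the same letters for the pull-backs. The new canonical cycle $\widetilde K$ satisfies $-\widetilde K\leq-K\leq W$. The cycle $Z$ is antinef, and $\langle Z,Z\rangle=m$, where $m=m(g)$.

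We claim that $Z\leq mZ'$; this is an inequality of Izumi type. If $\langle Z,E\rangle>0$, the coefficient of $E$ in $Z$ is at most $\langle Z,Z\rangle=m$, hence at most its coefficient in $mZ'$. Write $Z-mZ'=P-Q$, with $P,Q$ effective and without common component. Then $\langle Z,P\rangle=0$, and
$$\langle P,P\rangle=\langle Q,P\rangle-m\langle Z',P\rangle\leq0 .$$
So $P=0$, which proves the claim.

Let $\delta$ be the delta invariant of a generic plane section of $\{g=0\}$. Its strict transform is smooth and meets each $E$ in $\langle Z,E\rangle$ points. By adjunction, $2\delta=\langle Z-\widetilde K,Z\rangle$. Since $Z$ and $W$ are antinef,
$$\mu^{(2)}(g)\leq2\delta\leq m+\langle W,Z\rangle\leq m+m\langle W,Z'\rangle .$$
Together with (\ref{surf}), this proves 2).\fin

\section{On the size of the jump}

The families below are built on the surface $y^k=x^{k+1}$, whose normalization has coordinates $(u,z)$ with $x=u^k$, $y=u^{k+1}$. The line $z=tu$ has a smooth image for $t\neq0$, and an image of multiplicity $k$ for $t=0$. Yet the shear $z\mapsto z-tu$ makes the family of lines trivial. The example of [B-S] also comes from a shear that is not holomorphic.

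Fix $k\geq2$ and $b\geq1$. Put $c=2k+3$, $L=kb+1$, $\ell=4k^2+kb+2$, and
$$P=\prod_{u^k=x}\Big((y-u^{k+1})^2-u^c\big((z-tu)^b+u^L\big)\Big),\qquad F=P+z^\ell .$$
These are polynomials in $x,y,z,t$. For each $t$, the initial form of $F_t=F(\cdot,t)$ is $y^{2k}$.

\begin{prop}\label{example}
For small $t$, the $F_t$ form a $\mu$-constant family of isolated singularities. Moreover, for $t\neq0$,
\begin{align*}
\mu^{(2)}(F_0)&=4k^2+kb, & \nu^{(2)}(F_0)&=2k+1+b+\tfrac1k,\\
\mu^{(2)}(F_t)&=4k^2+b, & \nu^{(2)}(F_t)&=2k+1+\tfrac{b+1}k .
\end{align*}
\end{prop}

\pf Put $e=2(k^2-1)$. Consider an arc through the origin of $\C^4$, not contained in the $t$-axis. Let $v$ denote the order along the arc, and let $\tau$ be the least order of $\partial_xF,\partial_yF,\partial_zF$. We show that
\begin{equation}\label{goal}
\tau<\infty\quad\text{and}\quad v(\partial_tF)>\tau .
\end{equation}
By curve selection and Theorem \ref{criterion}, this gives the first assertion.

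If $x=y=0$ on the arc, then $\partial_zF=\ell z^{\ell-1}$ and $\partial_tF=0$, so (\ref{goal}) holds. Otherwise, after ramifying the arc, choose a root $u$ of $u^k=x$ for which $w=y-u^{k+1}$ has the largest order. The factors of $P$ are indexed by the $k$-th roots of unity $\omega$. They have the form
$$P_\omega=w_\omega^2-u^cG_\omega(u,z,t),\qquad w_\omega=y-\omega u^{k+1},$$
with $G_\omega$ a polynomial.

\smallskip
\textit{First case: $v(w)\leq(k+1)v(u)$.} Then $v(u^c)>v(w_\omega^2)$ for all $\omega$. The derivation $\theta=kx\partial_x+(k+1)y\partial_y$ satisfies $\theta u=u$ and $\theta w_\omega=(k+1)w_\omega$. So $P\neq0$ on the arc, $\theta F/P$ tends to $2k(k+1)$, and $\partial_tF/P$ tends to $0$. This gives (\ref{goal}).

\smallskip
\textit{Second case: $v(w)>(k+1)v(u)$.} Regard $F$ as a polynomial in $u$, $w$, $\zeta=z-tu$ and $t$. Its derivatives $u\partial_uF$, $w\partial_wF$, $\zeta\partial_\zeta F$ have order at least $\tau$. Its derivative with respect to $t$ in these variables is $\partial'_tF=\partial_tF+u\,\partial_zF$.

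Put $Q=\prod_{\omega\neq1}P_\omega$. Since $w_\omega=(1-\omega)u^{k+1}+w$, we have $v(Q)=e\,v(u)$. The quotient $u\partial_uQ/Q$ tends to $e$, while $w\partial_wQ/Q$, $\zeta\partial_\zeta Q/Q$ and $\partial'_tQ/Q$ tend to $0$. Write $F=A_1+A_2+A_3+A_4$ with
$$A_1=Qw^2,\qquad A_2=-Qu^c\zeta^b,\qquad A_3=-Qu^{c+L},\qquad A_4=z^\ell,$$
and let $\gamma=\min v(A_j)$. Then $\gamma\leq(e+c+L)v(u)<\ell\,v(u)<\infty$.

If $v(z)\geq v(u)$, then $A_4$ and its images under the four derivations have order at least $\ell\,v(u)>\gamma$. If $v(z)<v(u)$, then $z/\zeta$ tends to $1$ and $uz^{\ell-1}$ has larger order than $A_4$. In both situations $v(\partial'_tF)>\gamma$, and, modulo terms of order greater than $\gamma$,
\begin{multline*}
(u\partial_uF,\ w\partial_wF,\ \zeta\partial_\zeta F)\equiv A_1\,(e,2,0)+A_2\,(e+c,0,b)\\
+A_3\,(e+c+L,0,0)+A_4\,(0,0,\ell).
\end{multline*}
The terms $A_2,A_3,A_4$ cannot all have order $\gamma$. Indeed $v(A_2)=v(A_3)$ forces $v(\zeta)>v(u)$, hence $v(z)>v(u)$ and $v(A_4)>\gamma$. Any subset of the four displayed vectors that omits one of the last three is linearly independent. So the terms of order $\gamma$ do not cancel, and $\tau\leq\gamma$. Thus both $\partial'_tF$ and $u\,\partial_zF$ have order greater than $\tau$, and (\ref{goal}) follows.

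\smallskip
\textit{The plane sections.} Fix $t$ and restrict $P$ to a plane $z=\alpha x+\beta y$ with $\alpha\neq0$. Put $\varepsilon=c+b$ if $t\neq0$, and $\varepsilon=c+kb$ if $t=0$. Substitute $y=u^{k+1}+u^{\varepsilon/2}W$. Then $z=\alpha u^k+\cdots$, and the factor of $P$ belonging to $u$ becomes $u^\varepsilon(W^2-a+\cdots)$. Here $a\neq0$, and the dots stand for terms of higher order in $u$. The $2k$ Puiseux roots of the curve are therefore
$$y=u^{k+1}\pm\sqrt a\,u^{\varepsilon/2}+\cdots,\qquad u^k=x .$$
Each root has contact $\varepsilon/2k$ with one other root, and contact $(k+1)/k$ with the remaining $2k-2$. By (\ref{teislemma}), the Milnor number of the curve is
$$2e+\varepsilon-2k+1=4k^2+\varepsilon-c .$$
By the formula of Kuo and Lu [K-L], its \L ojasiewicz exponent is the maximum, over the roots, of the sum of the contacts plus the largest contact, minus $1$. This equals
$$\frac{e+\varepsilon}k-1=2k+1+\frac{\varepsilon-c+1}k .$$
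A singularity is determined by its jet of order $\mu+1$, so the term $z^\ell$ changes neither number.\fin

To finish the proof of 3) in \ref{main}, add $x_4^2+\dots+x_n^2$ to $F_t$. This does not change $\mu$. On a generic hyperplane, the new Jacobian ideal is generated by the $n-3$ coordinates $x_4,\dots,x_n$ and by the restriction of $J(F_t)$ to a generic plane. Its multiplicity and \L ojasiewicz exponent are therefore $\mu^{(2)}(F_t)$ and $\nu^{(2)}(F_t)$. As $b\to\infty$, both jump by a factor tending to $k$.

\begin{rem}\rm
Two questions remain open. First, the exponents in 1) are probably far from optimal. The examples are compatible with a bound $\mu^{(n-1)}(f_0)\leq C_n\,\mu^{(n-2)}(f_0)\,\mu^{(n-1)}(f_t)$ in $\mu$-constant families, which we obtain only for $n=3$. Second, for $2\leq i\leq n-2$ our bound on $\mu^{(i)}(f_0)$ is in terms of $\mu^{(n-1)}(f_t)$. We do not know whether $\mu^{(i)}(f_0)$ is bounded in terms of $n$ and $\mu^{(i)}(f_t)$ alone.
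\end{rem}

\bigskip
\centerline{\textit{BIBLIOGRAPHY}}
\medskip
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[A] N. A'Campo, \textit{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975), 233--248.

[B-S] J. Brian\c con, J.-P. Speder, \textit{La trivialit\'e topologique n'implique pas les conditions de Whitney}, C. R. Acad. Sci. Paris \textbf{280} (1975), 365--367.

[Bu] N. Budur, \textit{On Hodge spectrum and multiplier ideals}, Math. Ann. \textbf{327} (2003), 257--270.

[D-M] B. Dirks, M. Musta\c t\u a, \textit{Minimal exponents of hyperplane sections: a conjecture of Teissier}, J. Eur. Math. Soc. \textbf{25} (2023), 4813--4840.

[F-P] J. Fern\'andez de Bobadilla, T. Pe\l ka, \textit{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}, Ann. of Math. \textbf{200} (2024), 153--299.

[G] G.-M. Greuel, \textit{Constant Milnor number implies constant multiplicity for quasihomogeneous singularities}, Manuscripta Math. \textbf{56} (1986), 159--166.

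[H] M. Hickel, \textit{Fonction asymptotique de Samuel des sections hyperplanes et multiplicit\'e}, J. Pure Appl. Algebra \textbf{214} (2010), 634--645.

[H-S] C. Huneke, I. Swanson, \textit{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, 2006.

[KKMS] G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \textit{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

[K-L] T.-C. Kuo, Y.-C. Lu, \textit{On analytic function germs of two complex variables}, Topology \textbf{16} (1977), 299--310.

[L] L\^e D\~ung Tr\'ang, \textit{The geometry of the monodromy theorem}, in C. P. Ramanujam, a tribute, Springer, 1978, 157--173.

[L-W] A. Libgober, J. Wood, \textit{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. \textbf{32} (1990), 139--154.

[Loe] F. Loeser, \textit{Exposant d'Arnold et sections planes}, C. R. Acad. Sci. Paris \textbf{298} (1984), 485--488.

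[Loo] E. Looijenga, \textit{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser. 77, 1984.

[N] W. Neumann, \textit{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

[O1] OpenAI, \textit{Ambiently homeomorphic isolated hypersurfaces of multiplicities two and three}, preprint, 2026, github.com/openai/math.

[O2] OpenAI, \textit{Topological triviality of $\mu$-constant families of surface singularities}, preprint, 2026, github.com/openai/math.

[P] Pham Hoang Hiep, \textit{Mixed Monge--Amp\`ere masses of real order and log canonical thresholds}, arXiv:2612.29182.

[Sab] C. Sabbah, \textit{Modules d'Alexander et $\mathcal D$-modules}, Duke Math. J. \textbf{60} (1990), 729--814.

[Sa] M. Saito, \textit{On Steenbrink's conjecture}, Math. Ann. \textbf{289} (1991), 703--716.

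[St1] J. Steenbrink, \textit{Mixed Hodge structure on the vanishing cohomology}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

[St2] J. Steenbrink, \textit{Semicontinuity of the singularity spectrum}, Invent. Math. \textbf{79} (1985), 557--565.

[T1] B. Teissier, \textit{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973), 285--362.

[T2] B. Teissier, \textit{Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es}, Ann. of Math. \textbf{106} (1977), 38--44.

[V] A. Varchenko, \textit{The complex exponent of a singularity does not change along strata $\mu=\mathrm{const}$}, Funct. Anal. Appl. \textbf{16} (1982), 1--9.

\end{document}
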